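# Minimax estimation of spiked eigenvectors and eigenspaces with a target subspace in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seong, Hong and Jung (arXiv:2609.34315) proved that augmented James–Stein shrinkage attains the best approximation to a spiked eigenvector within the span of a target subspace and the spiked sample eigenvectors, when the dimension and the sample size grow proportionally. We show that this oracle can be beaten, and we determine by how much. Our estimator applies a data-driven polynomial of the sample covariance matrix to the target, and so draws on the non-spiked sample eigenvectors as well. In the same generalized spiked model, its squared alignment reaches an explicit value that is never below the James–Stein limit. Under a mild edge condition, this value is strictly larger unless the population eigenvector is asymptotically orthogonal to, or contained in, the target. For Gaussian data with eigenvalues bounded away from zero, we prove that it is the exact asymptotic minimax value over all estimators, whatever the non-spiked spectrum. The same conclusions hold for every leading eigenspace.

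## 1. Introduction

When the dimension $p$ is comparable to the sample size $n$, principal component analysis (PCA) recovers a spiked eigenvector only up to a nonzero angle [4, 10, 16]. This error can be reduced if a low-dimensional *target subspace* $\mathcal C$ is known to be correlated with the eigenvector. James–Stein shrinkage toward such a target was first studied with $n$ fixed [9, 18, 20]. Seong, Hong and Jung [17] treated the regime $p/n\to\gamma\in(0,\infty)$, which they call the RMT regime. Their main results (Theorems 3.4 and 3.5) show that an augmented James–Stein estimator asymptotically coincides with the projection of the population eigenvector onto the *signal subspace*
$$\mathcal S=\mathcal C+\operatorname{span}\{\hat u_1,\dots,\hat u_m\},$$
where $\hat u_1,\dots,\hat u_m$ are the spiked sample eigenvectors. No estimator taking values in $\mathcal S$ can do better. We ask what can be achieved without that restriction.

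Several earlier works bear on this question. Monasson and Villamaina [15] argued by statistical physics methods that all sample eigenvectors become useful once prior information is available. The overlaps involved were computed by Ledoit and Péché [11]. Exact Bayes risks are known for spiked models with white noise [14]. For additive rotationally invariant noise, spectral denoising within message passing is optimal in a class of iterative algorithms [8], and there are replica predictions for the Bayes risk [5]. Ma, Gao, Ma and Duan [13] obtain minimax rates, though not constants, for subspace estimation with a source subspace. In regression, Lu, Goodhill and Hu [12] attain the best spectral filter using Krylov spaces of logarithmic degree, with the outliers treated separately. We use the same kind of approximation space. To our knowledge, no earlier result gives the exact limit over all estimators when the non-spiked covariance is unknown and not scalar.

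We make three contributions. First, we construct an estimator whose squared alignment with the $i$th eigenvector is asymptotically at least an explicit number $B_i^*$. It needs neither Gaussianity nor an estimate of the non-spiked population spectrum. Second, for Gaussian data we prove that no estimator exceeds $B_i^*$ in the minimax sense. Third, we give an exact formula for the gain over [17]. The ratio of the two limits can be arbitrarily large.

Sections 2 and 3 introduce the model and the estimator. Section 4 establishes optimality, and Section 5 makes the comparison with [17]. All proofs are in Appendix A.

## 2. Generalized spiked model and spectral asymptotics

Let $X=[x_1,\dots,x_n]\in\mathbb R^{p\times n}$ have population covariance $\Sigma=U\Lambda U^\top=\sum_j\lambda_ju_ju_j^\top$. Let $S=n^{-1}XX^\top=\sum_j\hat\lambda_j\hat u_j\hat u_j^\top$. Eigenvalues are in decreasing order, and $\hat\lambda_j=0$ for $j>p$. We adopt the model of [17].

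**Assumption 1.** The number $m$ of spikes is fixed, and the following hold.

(a) $p/n\to\gamma\in(0,\infty)$.

(b) The empirical distribution of $\lambda_{m+1},\dots,\lambda_p$ converges weakly to a compactly supported $H\ne\delta_0$, and $\lambda_{m+1}\to t_+:=\sup\operatorname{supp}H$.

(c) The spikes are fixed and satisfy $\lambda_1>\dots>\lambda_m>\lambda_+$, where
$$\psi(\lambda)=\lambda+\gamma\lambda\int\frac{t}{\lambda-t}\,dH(t),\qquad \lambda_+=\inf\{\lambda>t_+:\psi'(\lambda)>0\}.$$

(d) $X=U\Lambda^{1/2}Z$, where $Z$ has i.i.d. columns. The entries of each column are independent, with mean zero, variance one and uniformly bounded $(4+\varepsilon)$th moments.

Let $F$ be the limiting spectral distribution of $S$, and let $x_+$ be the right edge of its support. Choose signs so that $\langle\hat u_i,u_i\rangle\ge0$. The next lemma is known; see [17, Lemma 2.1 and its proof], which builds on [4, 7].

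**Lemma 2.1.** *Under Assumption 1, for $i,j\in[m]$,*
$$\hat\lambda_i\xrightarrow{P}\psi(\lambda_i),\qquad \hat\lambda_{m+1}\xrightarrow{P}x_+<\psi(\lambda_m),\qquad \langle\hat u_j,u_i\rangle\xrightarrow{P}\rho_i\delta_{ij},$$
*where $\rho_i^2=\lambda_i\psi'(\lambda_i)/\psi(\lambda_i)\in(0,1)$.*

We also need to know how the remaining mass $1-\rho_i^2$ of $u_i$ is spread over the non-spiked sample eigenvectors. Let $s(z)=\int(x-z)^{-1}d\underline F(x)$, where $\underline F=(1-\gamma)\delta_0+\gamma F$, and put
$$g_t(z)=-\frac1{z\{1+t\,s(z)\}},\qquad t\ge0 .$$
We use the following standard facts [3, 19].

- The Stieltjes transform of $F$ is $\int g_t\,dH(t)$, and $z=\psi(-1/s(z))$.
- The function $s$ extends continuously from the upper half-plane to $(0,\infty)$, where $F$ has density $\operatorname{Im}s/(\gamma\pi)$.
- The function $-1/s$ maps $(x_+,\infty)$ increasingly onto $(\lambda_+,\infty)$.

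Let $\Omega=\{x>0:\operatorname{Im}s(x)>0\}$, with the point $0$ added if $F\{0\}>0$. Then $F(\Omega)=1$. On $\Omega$, define the overlap function of [11],
$$\Phi(x,t)=\frac{\gamma t}{x|1+ts(x)|^2}\quad(x>0),\qquad \Phi(0,t)=\frac1{F\{0\}}\lim_{z\uparrow0}\frac1{1+ts(z)}.$$

**Lemma 2.2.** *Suppose Assumption 1 holds.*

*(i) For $t\in[0,\lambda_1]$, $g_t$ is the Stieltjes transform of a probability measure $\mu_t$ on $[0,\psi(\lambda_1)]$ whose restriction to $\Omega$ is $\Phi(\cdot,t)F$. For $i\in[m]$, $\mu_{\lambda_i}=\rho_i^2\delta_{\psi(\lambda_i)}+\Phi(\cdot,\lambda_i)F$.*

*(ii) For every polynomial $q$ and all bounded deterministic sequences $v,w\in\mathbb R^p$,*
$$v^\top q(S)w-\sum_j\langle v,u_j\rangle\langle u_j,w\rangle\int q\,d\mu_{\lambda_j}\xrightarrow{P}0 .$$

Part (ii) is a version of a result in [2]. Finally, the estimators of $\lambda_i$ and $\rho_i$ from [1, 6], also used in [17], can be written as
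$$s_n(z)=\frac1{n-m}\sum_{j=m+1}^n\frac1{\hat\lambda_j-z},\qquad \tilde\lambda_i=-\frac1{s_n(\hat\lambda_i)},\qquad \hat\rho_i^2=\frac1{\hat\lambda_i\tilde\lambda_is_n'(\hat\lambda_i)}.$$

## 3. Krylov eigenvector estimation under the RMT regime

### 3.1. Target subspace

**Assumption 2.** The target $\mathcal C$ is deterministic and has fixed dimension $r$. It has an orthonormal basis $C\in\mathbb R^{p\times r}$ such that $C^\top u_i\to b_i$ for $i\in[m]$ and the matrix-valued measures $\sum_j(C^\top u_j)(C^\top u_j)^\top\delta_{\lambda_j}$ converge weakly to some $\nu$.

Thus $\nu=\sum_{i\le m}b_ib_i^\top\delta_{\lambda_i}+\nu_0$, where $\nu_0$ is supported in $[0,t_+]$ and $\nu(\mathbb R)=I_r$. In [17], only the limits $a_{ij}=b_i^\top b_j$ are assumed to exist. By compactness, Assumption 2 always holds along subsequences, so the comparison in Section 5 needs nothing more.

For $x\in\Omega$, define
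$$W(x)=\int\Phi(x,t)\,\nu(dt),\qquad f_i(x)=\Phi(x,\lambda_i)W(x)^+b_i,$$
where $W^+$ is the Moore–Penrose inverse. Set $f_i=0$ off $\Omega$. The central quantity of this paper is
$$B_i^*=\rho_i^2+\int_\Omega\Phi(x,\lambda_i)^2\,b_i^\top W(x)^+b_i\,dF(x).\tag{3.1}$$

To interpret it, let $C_0=(I-\sum_{j\le m}\hat u_j\hat u_j^\top)C$ be the part of the target orthogonal to the spiked sample eigenvectors. For a *filter* $f:\mathbb R\to\mathbb R^r$ with coordinates $f^a$, write $f(S)\cdot C_0=\sum_af^a(S)C_0e_a$. Put
$$M=\sum_{j\le m}b_jb_j^\top\Phi(\cdot,\lambda_j)F+\int\mu_t\,\nu_0(dt),\qquad \langle f,h\rangle_M=\int f^\top dM\,h .$$

**Lemma 3.1.** *Under Assumptions 1–2, $\|f_i\|_M^2=B_i^*-\rho_i^2\le1-\rho_i^2$. For every continuous filter $f$,*
$$\|f(S)\cdot C_0\|^2\xrightarrow{P}\|f\|_M^2,\qquad \langle f(S)\cdot C_0,u_i\rangle\xrightarrow{P}\langle f,f_i\rangle_M .$$

Hence $f_i$ is the best filter for $u_i$, and it has squared alignment $B_i^*$ when combined with $\rho_i\hat u_i$. The signal subspace $\mathcal S$ corresponds to constant filters.

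### 3.2. Single-spiked case

With one spike and a scalar bulk, everything is explicit.

**Proposition 3.2.** *Suppose Assumptions 1–2 hold with $m=1$, $\lambda_1=1+\theta$, $\lambda_j=1$ for $j>1$, and $a=a_{11}\in(0,1)$. Put $\kappa=\gamma\lambda_1/\theta$ and $z_*=\lambda_1+\kappa/(1-a)$. Let $\theta_*$ be the larger root of $\theta_*+\gamma/\theta_*=z_*-1-\gamma$. Then*
$$B_1^*=1-\frac{\kappa}{\theta_*+\gamma}.$$
*For any $\hat z\xrightarrow{P}z_*$, the direction of $(\hat zI-S)^{-1}P_{\mathcal C}\hat u_1$ has limiting squared alignment $B_1^*$ with $u_1$.*

One can form $\hat z$ from $\tilde\lambda_1$ and $\hat a=\|P_{\mathcal C}\hat u_1\|^2/\hat\rho_1^2$. When $r=1$, this direction is the leading eigenvector of $S$ plus a suitable multiple of $P_{\mathcal C}$, an estimator of the type studied in [13]. In general, the best filter depends on the unknown measures $H$ and $\nu_0$, and it has to be learned from the data.

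### 3.3. Spectral filtering in the multi-spiked case

For a degree $d$, form the block Krylov matrix
$$K=[C_0,\,SC_0,\dots,S^dC_0].$$
Projecting $u_i$ onto its columns requires $K^\top K$, which is observed, and $K^\top u_i$, which is not. However, $K^\top u_i$ depends asymptotically only on $b_i$, $\lambda_i$ and $F$, all of which are easy to estimate.

Let $\hat b_i=C^\top\hat u_i/\hat\rho_i$. Let $\hat s_0=1$ and $\hat s_k=(n-m)^{-1}\sum_{j=m+1}^n\hat\lambda_j^k$ for $k\ge1$. Define recursively
$$\hat\alpha_{i,0}=1,\qquad \hat\alpha_{i,k+1}=\tilde\lambda_i\sum_{j=0}^k\hat\alpha_{i,j}\hat s_{k-j}.$$
Let $\hat y_i$ stack the vectors $(\hat\alpha_{i,k}-\hat\rho_i^2\hat\lambda_i^k)\hat b_i$ for $k=0,\dots,d$. The proposed estimator is
$$\hat u_i^{\rm K}=\frac{\tilde u_i}{\|\tilde u_i\|},\qquad \tilde u_i=\hat\rho_i\hat u_i+K\big(K^\top K+n^{-1/2}I\big)^{-1}\hat y_i .\tag{3.2}$$
Up to sign, it does not depend on the signs of the $\hat u_j$ or on the choice of the basis $C$.

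**Theorem 3.3.** *Suppose Assumptions 1–2 hold, and let $d=d_n\to\infty$ with $d_n=o(\log n)$. Then, for each $i\in[m]$,*
$$\langle\hat u_i^{\rm K},u_i\rangle^2\ge B_i^*-o_P(1).$$

### 3.4. Spiked eigenspace estimation

For $k\in[m]$, let $\mathcal U_k=\operatorname{span}\{u_1,\dots,u_k\}$ and $\hat{\mathcal U}_k^{\rm K}=\operatorname{span}\{\hat u_1^{\rm K},\dots,\hat u_k^{\rm K}\}$. These estimators are nested. They have dimension $k$ because $\langle\tilde u_i,\hat u_j\rangle=\hat\rho_i\delta_{ij}$ for $i,j\in[m]$. As in [17], accuracy is measured by
$$\operatorname{Sim}(\mathcal V,\mathcal U_k)^2=\frac1k\operatorname{tr}(P_{\mathcal V}P_{\mathcal U_k})=\frac1k\sum_{i\le k}\|P_{\mathcal V}u_i\|^2 .$$

**Corollary 3.4.** *Under the conditions of Theorem 3.3, $\operatorname{Sim}(\hat{\mathcal U}_k^{\rm K},\mathcal U_k)^2\ge k^{-1}\sum_{i\le k}B_i^*-o_P(1)$ for each $k\in[m]$.*

## 4. Optimality among all estimators

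We now show that nothing is gained by going beyond spectral filters.

**Assumption 3.** The entries of $Z$ are standard Gaussian, and $\lambda_p\ge\tau$ for a constant $\tau>0$.

Let $\mathbb O_{\mathcal C}$ be the group of orthogonal matrices $O$ with $OC=C$. Let $\mathbb P_O$ be the law of the data under the covariance $O\Sigma O^\top$, whose eigenvectors are $Ou_j$. All these models have the same eigenvalues and the same geometry relative to the target.

An *estimator* is any measurable function of $X$. It may depend on $C$ and $\Sigma$, but not on $O$. A subspace estimator is *equivariant* if $\hat{\mathcal V}(OX)=O\hat{\mathcal V}(X)$ for all $O\in\mathbb O_{\mathcal C}$. PCA, the estimators of [17] and the spans of the vectors (3.2) are all equivariant.

**Theorem 4.1.** *Suppose Assumptions 1–3 hold, and let $i,k\in[m]$.*

*(i) Let $O$ be Haar distributed on $\mathbb O_{\mathcal C}$, and let $X\sim\mathbb P_O$ given $O$. Every sequence of subspace estimators $\hat{\mathcal V}$ of fixed dimension satisfies*
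$$\|P_{\hat{\mathcal V}}Ou_i\|^2\le B_i^*+o_P(1).$$

*(ii) If $\hat{\mathcal V}$ is equivariant, then $\|P_{\hat{\mathcal V}}u_i\|^2\le B_i^*+o_P(1)$ under the fixed covariance $\Sigma$. In particular, the bounds in Theorem 3.3 and Corollary 3.4 are the exact limits.*

*(iii) With suprema over all unit-vector estimators $\hat v$ and all $k$-dimensional estimators $\hat{\mathcal V}$,*
$$\sup_{\hat v}\inf_{O\in\mathbb O_{\mathcal C}}\mathbb E_O\langle\hat v,Ou_i\rangle^2\to B_i^*,\qquad \sup_{\hat{\mathcal V}}\inf_{O\in\mathbb O_{\mathcal C}}\mathbb E_O\operatorname{Sim}(\hat{\mathcal V},O\mathcal U_k)^2\to\frac1k\sum_{j\le k}B_j^*.$$

The theorem applies to each sequence $(\Sigma,\mathcal C)$ separately. Its competitors may know the entire population spectrum and $\nu$, whereas (3.2) uses neither.

The difficulty is that, for a non-scalar bulk, the posterior of $O$ is a spherical integral whose rank is proportional to $p$. The proof avoids evaluating it. Integration by parts on $\mathbb O_{\mathcal C}$ produces vectors that are asymptotically orthogonal to every estimator. A rearrangement inequality shows that the posterior mean of the precision matrix acts like a function of $S$, which makes those vectors explicit. They turn out to span the residual of the best filter.

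## 5. Comparison with the augmented James–Stein estimator

Let $B_i^{\rm JS}=\operatorname{plim}\|P_{\mathcal S}u_i\|^2$. By [17, Theorems 3.4 and 3.5], this is the limiting squared alignment of the augmented James–Stein estimator, denoted there by $G_{\rho_i}(a_{ii}^{\rm aug})$. The corresponding eigenspace limit is $k^{-1}\sum_{i\le k}B_i^{\rm JS}$.

**Proposition 5.1.** *Suppose Assumptions 1–2 hold, and let $i\in[m]$.*

*(i) $B_i^*-B_i^{\rm JS}=\min_{y\in\mathbb R^r}\|f_i-y\|_M^2\ge0$.*

*(ii) If $\lim_{\lambda\downarrow t_+}\psi(\lambda)>\psi(\lambda_1)$, then $B_i^*>B_i^{\rm JS}$ if and only if $0<a_{ii}<1$.*

*(iii) Suppose Assumption 2 is weakened to the convergence of $\langle P_{\mathcal C}u_j,P_{\mathcal C}u_k\rangle$ for $j,k\in[m]$, as in [17]. With $d$ as in Theorem 3.3, $\langle\hat u_i^{\rm K},u_i\rangle^2\ge B_i^{\rm JS}+\delta-o_P(1)$ for a constant $\delta\ge0$. One can take $\delta>0$ if the edge condition in (ii) holds and $0<a_{ii}<1$.*

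The edge condition holds whenever $\int(t_+-t)^{-1}dH(t)=\infty$. This covers Johnstone's model, every finitely supported $H$, and the uniform $H$ used in the simulations of [17]. Under it, the estimator of $\mathcal U_k$ is strictly better as soon as $0<a_{ii}<1$ for one $i\le k$.

In the setting of Proposition 3.2, $B_1^{\rm JS}=a+\rho_1^2(1-a)^2/(1-\rho_1^2a)$. For $\gamma=2$ and $\lambda_1=3$, PCA has limit $0.25$, and the two formulas give:

| $a$ | 0.10 | 0.25 | 0.50 | 0.75 |
|---|---|---|---|---|
| $B_1^{\rm JS}$ | 0.308 | 0.400 | 0.571 | 0.769 |
| $B_1^*$ | 0.340 | 0.446 | 0.608 | 0.783 |

The gain can be much larger near the phase transition. For $\gamma=1$ and $\lambda_1\downarrow2$,
$$B_1^{\rm JS}\to a,\qquad B_1^*\to\sqrt{a/(2-a)}.$$
Hence $B_1^*/B_1^{\rm JS}$ is unbounded over the parameter space.

## 6. Discussion

We have identified how much a fixed-dimensional target can contribute to the estimation of spiked eigenvectors, and we have given an estimator that attains this limit.

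Three limitations remain. First, Theorem 4.1 uses Assumption 3, and without it we prove only that $B_i^*$ is achievable. Second, the results are asymptotic and we report no simulations. The degree and the ridge term in (3.2) were chosen for the proof, not for finite samples. Third, we do not treat spikes below $\lambda_+$ or targets of growing dimension.

## Appendix A. Proofs and technical details

Throughout, $c$ denotes constants that may change from line to line, $G(z)=(S-z)^{-1}$, and $L=\psi(\lambda_1)+1$. By Lemma 2.1, $\|S\|\le L$ with probability tending to one.

### A.1. Auxiliary results under the RMT regime

The first lemma is the usual leave-one-out computation [3], with the rate retained.

**Lemma A.1.** *Under Assumption 1, for deterministic $v,w$ of norm at most one and nonreal $z$ in a bounded set,*
$$\mathbb E\big|v^\top w+z\,v^\top G(z)\{I+s_n(z)\Sigma\}w\big|\le c\,n^{-1/2}|\operatorname{Im}z|^{-c}.$$

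*Proof.* Let $\eta=|\operatorname{Im}z|$, and write $Y\approx Y'$ if $\mathbb E|Y-Y'|^2\le cn^{-1}\eta^{-c}$. Let $G_\ell$ be the resolvent with $x_\ell$ removed, and let $\beta_\ell=(1+n^{-1}x_\ell^\top G_\ell x_\ell)^{-1}$. We use the standard relations
$$G=G_\ell-n^{-1}\beta_\ell G_\ell x_\ell x_\ell^\top G_\ell,\qquad |\beta_\ell|\le|z|/\eta,\qquad |\operatorname{tr}\Sigma(G-G_\ell)|\le c/\eta,$$
$$n^{-1}\sum_\ell\beta_\ell=-zn^{-1}\operatorname{tr}(n^{-1}X^\top X-z)^{-1}\approx-zs_n(z).$$

Bounded fourth moments give $\mathbb E|v^\top(G-G_\ell)w|^2\le cn^{-2}\eta^{-c}$. By the Efron–Stein inequality, each of $v^\top Gw$, $v^\top G\Sigma w$ and $n^{-1}\operatorname{tr}\Sigma G$ is $\approx$ its mean. The variance bound for quadratic forms gives $n^{-1}x_\ell^\top G_\ell x_\ell\approx n^{-1}\operatorname{tr}\Sigma G$. Thus $1/\beta_\ell$ is $\approx$ a constant.

For an independent copy $\beta'_\ell$, we have $|\beta_\ell-\beta_\ell'|\le(|z|/\eta)^2|1/\beta_\ell-1/\beta_\ell'|$. Hence $\beta_\ell\approx\bar\beta:=\mathbb E\beta_1$, and averaging over $\ell$ gives $\bar\beta\approx-zs_n$. Since $I+zG=GS$,
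$$v^\top w+zv^\top Gw\approx\mathbb E\,v^\top GSw=\mathbb E\big[\beta_1v^\top G_1x_1x_1^\top w\big]\approx\bar\beta\,\mathbb E\,v^\top G_1\Sigma w\approx-zs_n\,v^\top G\Sigma w.\qquad\square$$

*Proof of Lemma 2.2.* (i) On the upper half-plane $\operatorname{Im}\{zs(z)\}\ge0$, so $\operatorname{Im}g_t>0$. Also $zg_t(z)\to-1$ at infinity. Hence $g_t$ is the Stieltjes transform of a probability measure. It is real and analytic on $(-\infty,0)$ and on $(\psi(\lambda_1),\infty)$, which gives the support.

On the open set $\Omega\setminus\{0\}$, $g_t$ extends continuously, with $\operatorname{Im}g_t=t\operatorname{Im}s/(x|1+ts|^2)$. At the origin, $\mu_t\{0\}=\lim_{z\uparrow0}\{1+ts(z)\}^{-1}$. This proves the formula on $\Omega$.

If $s(x)=-1/\lambda_i$ for some $x>0$, then $x=\psi(\lambda_i)$, because $z=\psi(-1/s(z))$. At every other $x\in(0,\infty)\setminus\Omega$, $g_{\lambda_i}$ is therefore continuous and real. At $\psi(\lambda_i)$ it has a simple pole with residue $-\rho_i^2$. Finally, if $\mu_{\lambda_i}\{0\}>0$, then $s(0-)<\infty$. In that case $F\{0\}=\int\mu_t\{0\}\,dH(t)>0$, so $0\in\Omega$.

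(ii) Fix a nonreal $z$, so that $s_n(z)\to s(z)$ in probability. Apply Lemma A.1, by linearity, to the bounded vector $\{I+s(z)\Sigma\}^{-1}w$ in place of $w$. This gives
$$v^\top G(z)w-\sum_j\langle v,u_j\rangle\langle u_j,w\rangle g_{\lambda_j}(z)\xrightarrow{P}0.$$
For $v=w$, pass to subsequences along which $\sum_j\langle v,u_j\rangle^2\delta_{\lambda_j}$ converges. Convergence of Stieltjes transforms and the bound $\|S\|\le L$ then give the claim. Polarization handles general $v,w$. $\square$

**Lemma A.2.** *Under Assumptions 1–2, $\tilde\lambda_i-\lambda_i$, $\hat\rho_i-\langle\hat u_i,u_i\rangle$ and $\hat b_i-C^\top u_i$ are $O_P(n^{-1/2})$. Moreover, there is a constant $R\ge1$ such that, uniformly in $d$,*
$$\|\hat y_i-K^\top u_i\|\le\sqrt{d+1}\,R^d\,O_P(n^{-1/2}).$$

*Proof.* Let $v$ be $u_i$ or a column of $C$, and put
$$\Delta(z)=v^\top u_i+z\{1+\lambda_is_n(z)\}v^\top G(z)u_i.$$
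Let $\Gamma$ be the union of a small circle $\Gamma_1$ around $\psi(\lambda_i)$ and the circle $\Gamma_0=\{|z|=R_0\}$, where $x_+<R_0<\psi(\lambda_m)$. With probability tending to one, $\Delta$ is analytic on a fixed neighborhood $D$ of $\Gamma$.

The function $\log|\Delta|$ is subharmonic, and the average of $\log|\operatorname{Im}z|$ over discs of a fixed radius is bounded below. The sub-mean-value property and Jensen's inequality therefore give
$$\sup_\Gamma|\Delta|\le c\int_D|\Delta(z)|\,|\operatorname{Im}z|^c\,dA(z),$$
where $dA$ is area measure and the exponent is that of Lemma A.1. Hence $\sup_\Gamma|\Delta|=O_P(n^{-1/2})$.

Take $v=u_i$ and integrate $\Delta$ over $\Gamma_1$. This gives $\hat\lambda_i\{1+\lambda_is_n(\hat\lambda_i)\}\langle\hat u_i,u_i\rangle^2=O_P(n^{-1/2})$, which proves the claim for $\tilde\lambda_i$. Next, $s_n\to s$ uniformly on $\Gamma$ in probability, and $1+\lambda_is$ has no zero there. Therefore, uniformly on $\Gamma$,
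$$v^\top G(z)u_i=(v^\top u_i)\,\hat g(z)+O_P(n^{-1/2}),\qquad \hat g(z)=-\frac1{z\{1+\tilde\lambda_is_n(z)\}}.\tag{A.1}$$

The poles of $\hat g$ are real and nonnegative. Since $s_n$ increases on $(\hat\lambda_{m+1},\infty)$, the only pole in that interval is $\hat\lambda_i$, with residue $-\hat\rho_i^2$. Integrating (A.1) over $\Gamma_1$ gives
$$(v^\top\hat u_i)\langle\hat u_i,u_i\rangle=\hat\rho_i^2\,v^\top u_i+O_P(n^{-1/2}).$$
Taking $v=u_i$, and then the columns of $C$, proves the claims for $\hat\rho_i$ and $\hat b_i$.

The recursion for $\hat\alpha_{i,k}$ says that $\hat g(z)=-\sum_k\hat\alpha_{i,k}z^{-k-1}$ near infinity. Hence
$$-\frac1{2\pi\mathrm i}\oint_{\Gamma_0}z^k\hat g(z)\,dz=\hat\alpha_{i,k}-\hat\rho_i^2\hat\lambda_i^k,\qquad -\frac1{2\pi\mathrm i}\oint_{\Gamma_0}z^kC^\top G(z)u_i\,dz=C_0^\top S^ku_i .$$
The first integral is $R_0^kO_P(1)$, uniformly in $k$. The last claim now follows from (A.1), with $R=\max(R_0,1)$. $\square$

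### A.2. Proofs for Section 3

*Proof of Lemma 3.1.* The restriction of $M$ to $\Omega$ is $WF$, and $W(x)\succeq\Phi(x,\lambda_i)b_ib_i^\top$. Thus $\Phi(x,\lambda_i)b_i$ lies in the range of $W(x)$, and $\Phi(x,\lambda_i)b_i^\top W(x)^+b_i\le1$. It follows that
$$M(dx)f_i(x)=b_i\Phi(x,\lambda_i)F(dx),\tag{A.2}$$
and that $\|f_i\|_M^2=B_i^*-\rho_i^2\le\int\Phi(\cdot,\lambda_i)\,dF=1-\rho_i^2$.

Lemmas 2.1 and A.2 give $C^\top\hat u_j\to\rho_jb_j$ in probability. For a polynomial $q$, subtract the $m$ spiked terms from the limits in Lemma 2.2(ii). This gives
$$C_0^\top q(S)C_0\xrightarrow{P}\int q\,dM,\qquad C_0^\top q(S)u_i\xrightarrow{P}b_i\int q\,\Phi(\cdot,\lambda_i)\,dF.$$
Together with (A.2), this proves the lemma for polynomial filters. Uniform approximation on $[0,L]$ extends it to continuous ones. $\square$

*Proof of Proposition 3.2.* Write $\psi_1=\psi(\lambda_1)=\lambda_1+\kappa$ and $b=b_1$. Here $xs^2+(x+1-\gamma)s+1=0$. For $x\in\Omega\setminus\{0\}$, this gives $|s|^2=1/x$ and $2\operatorname{Re}s=-(x+1-\gamma)/x$. Hence $\Phi(x,1)=1$ and $\Phi(x,\lambda_1)=\kappa/(\psi_1-x)$. For $\gamma>1$ the same formulas hold at $x=0$, since $s(0-)=1/(\gamma-1)$.

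Thus $W=I+\{\Phi(\cdot,\lambda_1)-1\}bb^\top$, the measure $M$ is carried by $\Omega$, and on $\Omega$
$$f_1(x)=\frac{\kappa}{1-a}\,\frac b{z_*-x}.$$
Since $\int\Phi(\cdot,\lambda_1)\,dF=1-\rho_1^2$, formula (3.1) becomes
$$1-B_1^*=\kappa\int\frac{dF(x)}{z_*-x}=-\kappa g_1(z_*).$$
Now $z_*=\psi(1+\theta_*)$, so $s(z_*)=-1/(1+\theta_*)$ and $-g_1(z_*)=1/(\theta_*+\gamma)$.

Finally, $z_*-\psi_1=a\kappa/(1-a)>0$ and $P_{\mathcal C}\hat u_1=\rho_1Cb+o_P(1)$. Separating the component along $\hat u_1$ gives
$$\frac{\kappa}{(1-a)\rho_1}(\hat zI-S)^{-1}P_{\mathcal C}\hat u_1=\rho_1\hat u_1+f_1(S)\cdot C_0+o_P(1),$$
where $f_1$ now denotes the rational function above. By Lemma 3.1, the squared norm of this vector and its inner product with $u_1$ both tend to $B_1^*$. $\square$

*Proof of Theorem 3.3 and Corollary 3.4.* Let $\Pi=K(K^\top K+n^{-1/2}I)^{-1}K^\top$ and $\kappa_n=u_i^\top\Pi u_i$. We have $\|K(K^\top K+n^{-1/2}I)^{-1}\|\le n^{1/4}/2$ and $\sqrt{d+1}\,R^d=n^{o(1)}$. Lemma A.2 therefore gives
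$$\tilde u_i=\rho_i\hat u_i+\Pi u_i+o_P(1).$$
The two main terms are orthogonal, and $\|\Pi u_i\|^2\le\kappa_n$ because $0\preceq\Pi\preceq I$. Hence
$$\langle\tilde u_i,u_i\rangle=\rho_i^2+\kappa_n+o_P(1),\qquad \|\tilde u_i\|^2\le\rho_i^2+\kappa_n+o_P(1).$$
It follows that $\langle\hat u_i^{\rm K},u_i\rangle^2\ge\rho_i^2+\kappa_n-o_P(1)$.

Next,
$$\kappa_n=\max_y\big\{2\langle Ky,u_i\rangle-\|Ky\|^2-n^{-1/2}\|y\|^2\big\}.$$
Take $y$ to be the coefficient vector of a fixed polynomial filter $f$, which is allowed for large $n$. Lemma 3.1 gives
$$\kappa_n\ge\|f_i\|_M^2-\|f-f_i\|_M^2-o_P(1).$$
Polynomials are dense in $L^2(M)$, since $M$ has compact support. This proves the theorem. The corollary follows from $\|P_{\hat{\mathcal U}_k^{\rm K}}u_i\|^2\ge\langle\hat u_i^{\rm K},u_i\rangle^2$ for $i\le k$. $\square$

### A.3. Proofs for Section 4

We work in the mixture model of Theorem 4.1(i). In this subsection, $\Sigma$ and $u_j$ denote the *rotated*, random quantities, and $\Theta=\Sigma^{-1}$. Given $X$, the law of $O$ has density proportional to $e^{\mathcal L}$ with respect to Haar measure, where $\mathcal L=-\frac n2\operatorname{tr}(S\Theta)$.

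Statistics that are invariant under joint rotation have the same law as in the fixed model, so Lemma 2.2 applies to them. All moments of $\|S\|$ are bounded under Assumption 3. Thus the convergence in Lemma 2.2(ii) holds in every $L^q$. It is also uniform over unit vectors, since the sequences there are arbitrary.

**The limiting space.** Let $\Xi=[C,u_1,\dots,u_m]$. The measures $\sum_j(\Xi^\top u_j)(\Xi^\top u_j)^\top\delta_{\lambda_j}$ do not depend on $O$. They converge to a matrix-valued measure $\omega$ on $J=[\tau,\lambda_1]$, whose blocks are $\nu$, $b_i\delta_{\lambda_i}$ and $\delta_{ij}\delta_{\lambda_i}$. Define Hilbert spaces of $\mathbb R^{r+m}$-valued functions by
$$\mathcal E=L^2(\omega),\qquad \mathcal H=L^2\big(\mu_t(dx)\,\omega(dt)\big).$$
Let $\mathcal E_C\subset\mathcal E$ consist of the constants $(y,0)$ with $y\in\mathbb R^r$.

For a continuous $v:J\to\mathbb R^{r+m}$, put $v^\sharp=\sum_av^a(\Sigma)\Xi e_a\in\mathbb R^p$. Then $\Sigma v^\sharp=(tv)^\sharp$ and $\Theta v^\sharp=(v/t)^\sharp$. Call a finite sum $h(x,t)=\sum_kx^kv_k(t)$, with continuous $v_k$, *elementary*, and put $h^\sharp=\sum_kS^kv_k^\sharp$. Elementary functions are dense in $\mathcal H$. By Lemma 2.2(ii),
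$$\langle h_1^\sharp,h_2^\sharp\rangle\to\langle h_1,h_2\rangle_{\mathcal H}\quad\text{in every }L^q.\tag{A.3}$$

For a sequence of random vectors $\xi$, define
$$N(\xi)=\limsup_n\,\sup_\phi\big(\mathbb E\langle\phi,\xi\rangle^2\big)^{1/2},$$
where $\phi$ ranges over measurable functions of $X$ with $\|\phi\|\le1$. By (A.3), $N(h^\sharp)\le\|h\|_{\mathcal H}$. So $h\mapsto N(h^\sharp)$ extends to a continuous seminorm on $\mathcal H$, also written $N$. Its kernel $\mathcal N$ is a closed subspace.

Since $\langle\phi,Sh^\sharp\rangle=\langle S\phi,h^\sharp\rangle$, and the event $\|S\|>L$ contributes negligibly, we have $N(xh)\le LN(h)$. Thus $\mathcal N$ is invariant under multiplication by $x$.

The next lemma uses integration by parts for Haar measure, the standard source of loop equations in random matrix theory.

**Lemma A.3.** *For continuous $w$, let $\xi_w=(\Theta S-S\Theta-\gamma I)w^\sharp$.*

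*(i) If $w\perp\mathcal E_C$, then $N(\xi_w)=0$.*

*(ii) For every elementary $h$, $\mathbb E\langle h^\sharp,\xi_w\rangle\to-\gamma\iint h(x,t)^\top\omega(dt)\,w(t)\,F(dx)$.*

*Proof.* For a skew-symmetric $B$ in the Lie algebra of the group, let $D_B$ be the derivative along $O\mapsto e^{\epsilon B}O$, with $X$ fixed. Invariance of Haar measure gives, for smooth $Y$,
$$\mathbb E[D_BY+Y\,D_B\mathcal L\mid X]=0.\tag{A.4}$$
We have $D_Bv^\sharp=Bv^\sharp$ and $D_B\Theta=B\Theta-\Theta B$. For $B=\alpha\beta^\top-\beta\alpha^\top$, it follows that $D_B\mathcal L=n\,\alpha^\top(\Theta S-S\Theta)\beta$.

(i) Since $C^\top w^\sharp\to0$, we may replace $w^\sharp$ by $w'=(I-P_{\mathcal C})w^\sharp$. Let $\xi$ be the resulting vector. Lemma 2.2(ii) with $q(x)=x$ gives $C^\top\xi\to0$ in $L^2$, so it suffices to consider $\phi\perp\mathcal C$.

Let $(o_a)$ be an orthonormal basis of $\mathcal C^\perp$. Apply (A.4) with $B_a=\phi o_a^\top-o_a\phi^\top$ and $Y_a=\langle o_a,w'\rangle\langle\phi,\xi\rangle$, and sum over $a$. We have
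$$\sum_a\langle o_a,B_aw'\rangle=-(p-r-1)\langle\phi,w'\rangle,\qquad \sum_a\langle o_a,w'\rangle B_a=B:=\phi w'^\top-w'\phi^\top.$$
Hence
$$\mathbb E\Big[\langle\phi,\xi\rangle\,\phi^\top\{n(\Theta S-S\Theta)-(p-r-1)I\}w'\Big]=-\mathbb E\,D_B\langle\phi,\xi\rangle .$$
Since $|D_B\langle\phi,\xi\rangle|\le c(1+\|S\|)$, dividing by $n$ gives $\mathbb E\langle\phi,\xi\rangle^2\le c(n^{-1}+|p/n-\gamma|)$, uniformly in $\phi$.

(ii) By linearity, take $h=q(x)v(t)$, and let $A=q(S)$. The expectation is unchanged if $X$, $\Sigma$ and $\Xi$ are rotated jointly. We may therefore let $O$ be Haar on the full orthogonal group, acting on $C$ as well. Apply (A.4) with $B_{ab}=e_ae_b^\top-e_be_a^\top$ and $Y_{ab}=(Av^\sharp)_aw_b^\sharp$. Direct summation gives
$$\sum_{a,b}D_{B_{ab}}Y_{ab}=\operatorname{tr}(A)\langle v^\sharp,w^\sharp\rangle-p\langle Av^\sharp,w^\sharp\rangle .$$
Consequently,
$$\mathbb E\big\langle Av^\sharp,(\Theta S-S\Theta-\tfrac pnI)w^\sharp\big\rangle=-n^{-1}\mathbb E\operatorname{tr}(A)\,\langle v^\sharp,w^\sharp\rangle,$$
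and the right side tends to $-\gamma\int q\,dF\,\langle v,w\rangle_{\mathcal E}$. $\square$

We next show that the posterior mean of $\Theta$ behaves like a polynomial in $S$, even after finitely many population vectors are revealed.

**Lemma A.4.** *Let $\mathcal T$ be a finite set of continuous functions, $\mathcal F=\sigma(X,\,v^\sharp:v\in\mathcal T)$ and $\bar\Theta=\mathbb E[\Theta\mid\mathcal F]$. For every $\epsilon>0$ there is a deterministic polynomial $q$ such that*
$$\limsup_n\,n^{-1}\mathbb E\|\{\bar\Theta-q(S)\}S^{1/2}\|_F^2\le\epsilon .$$

*Proof. Step 1: a rearrangement inequality.* Let $\mathbb G$ be the group of orthogonal matrices fixing every vector of $\mathcal W=\mathcal C+\operatorname{span}\{v^\sharp:v\in\mathcal T\}$. Given $\mathcal F$, the law of $O$ has density proportional to $e^{\mathcal L}$ with respect to a measure invariant under left multiplication by $\mathbb G$. So $\mathbb E[e^{\mathcal L(QO)-\mathcal L(O)}\mid\mathcal F]=1$ for $Q\in\mathbb G$. Jensen's inequality gives
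$$\operatorname{tr}\{(Q^\top SQ-S)\bar\Theta\}\ge0,\qquad Q\in\mathbb G.$$

Any orthogonal $Q'$ differs from an element of $\mathbb G$ by a matrix of rank at most $2\dim\mathcal W$. To see this, compose $Q'$ with an orthogonal map of $\mathcal W+Q'\mathcal W$ that undoes $Q'$ on $\mathcal W$. The inequality therefore holds for all orthogonal matrices, with $-c\|S\|$ in place of $0$.

Put $T=\tau^{-1}I-\bar\Theta$, with eigenvalues $\tau^{-1}\ge\vartheta_1\ge\dots\ge\vartheta_p\ge0$. Choosing $Q'$ to align the eigenvectors of $S$ and $T$ gives $\operatorname{tr}(ST)\ge\sum_j\hat\lambda_j\vartheta_j-c\|S\|$. Define
$$D_k=\sum_{j\le k}(\vartheta_j-\hat u_j^\top T\hat u_j).$$
Ky Fan's inequality gives $D_k\ge0$, and $D_0=D_p=0$. Summation by parts yields
$$\sum_{k<p}(\hat\lambda_k-\hat\lambda_{k+1})D_k\le c\|S\|.\tag{A.5}$$

*Step 2: $T$ is close to a monotone function of $S$.* Fix $\delta,\delta'>0$, and suppose that $D_k\ge\delta'p$ for some $k$ with $\hat\lambda_k\ge\delta$. Since $|D_j-D_{j-1}|\le\tau^{-1}$, we have $D_j\ge\delta'p/2$ for $k-l\le j\le k$, where $l=\lfloor\delta'\tau p/2\rfloor$. By (A.5), $\hat\lambda_{k-l}-\hat\lambda_k\le2c\|S\|/(\delta'p)$. Thus a fixed fraction of the eigenvalues lies in a subinterval of $[\delta,\infty)$ of length $O_P(1/p)$. This has vanishing probability, because $F$ has no atoms in $(0,\infty)$. Hence $\max\{D_k:\hat\lambda_k\ge\delta\}=o_P(p)$.

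Let $\tilde T=\sum_j\vartheta_j\hat u_j\hat u_j^\top$ and $P_k=\sum_{j\le k}\hat u_j\hat u_j^\top$. Ky Fan's inequality for $T^2$, followed by summation by parts, gives
$$\|(T-\tilde T)P_k\|_F^2\le2\sum_{j\le k}\vartheta_j(\vartheta_j-\hat u_j^\top T\hat u_j)\le2\tau^{-1}\max_{j\le k}D_j .$$
Take $k$ to be the number of eigenvalues that are at least $\delta$. Then $\|(T-\tilde T)S^{1/2}\|_F^2\le o_P(p)+\delta\tau^{-2}p$. Since $\delta$ is arbitrary, the left side is $o_P(p)$.

*Step 3: polynomial approximation.* Split $(0,L]$ into finitely many intervals of $F$-measure at most $\delta$. Replace each $\vartheta_j$ by its maximum over the indices whose eigenvalues lie in the same interval as $\hat\lambda_j$. By monotonicity, the oscillations over the intervals sum to at most $\tau^{-1}$. So this step function of $S$ approximates $\tilde T$ with error at most $L\delta\tau^{-2}+o_P(1)$ in the squared norm $p^{-1}\|\cdot\,S^{1/2}\|_F^2$.

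The step heights are bounded, and each interval's indicator can be approximated in $L^2(xF(dx))$ by a fixed polynomial. Thus, for some fixed degree $d_0$,
$$\min_{\deg q\le d_0}n^{-1}\|\{\bar\Theta-q(S)\}S^{1/2}\|_F^2\le\epsilon+o_P(1).$$

The objective is quadratic in $q$. Its quadratic part tends to the positive definite form $\gamma\int xq^2\,dF$. Its linear part is $-2$ times the conditional expectation of $n^{-1}\sum_j\lambda_j^{-1}u_j^\top Sq(S)u_j$, which converges in $L^1$ to a constant by Lemma 2.2(ii). Hence the minimizer converges in probability to a deterministic polynomial $q$, which obeys the same bound. Uniform integrability finishes the proof. $\square$

Under Assumption 3, $\Phi(x,\cdot)$ is continuous and positive on $J$ for every $x\in\Omega$. At $x=0$ this holds because $F\{0\}>0$ and $H\{0\}=0$ force $s(0-)<\infty$.

**Lemma A.5.** *If $w$ is continuous and $w\perp\mathcal E_C$, then $\eta_w(x,t)=\mathbf 1_\Omega(x)\,w(t)/\Phi(x,t)$ belongs to $\mathcal N$.*

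*Proof.* We may assume $\|w\|_{\mathcal E}>0$. Then the deterministic number $\sigma^2=\langle w^\sharp,\Sigma w^\sharp\rangle$ has a positive limit. Fix $k\ge1$. Let $\mathcal T$ consist of $w$, $tw$, $w/t$ and the monomials $t^je_a$ with $j\le k$. With $\mathcal F$ as in Lemma A.4, set
$$\bar\xi=\mathbb E[\xi_w\mid\mathcal F]=\bar\Theta Sw^\sharp-S(w/t)^\sharp-\gamma w^\sharp .$$
We first show that $\bar\xi$ is close to an elementary vector.

Put $\mathbf g=X^\top w^\sharp$, $\Pi=I-\sigma^{-2}(tw)^\sharp w^{\sharp\top}$, $X'=\Pi X$ and $S'=\Pi S\Pi^\top$. Given $O$, Gaussian regression shows that $\mathbf g\sim N(0,\sigma^2I_n)$ is independent of $X'$. This law does not involve $O$, so $\mathbf g$ is independent of $(O,X')$.

Since $X=X'+\sigma^{-2}(tw)^\sharp\mathbf g^\top$, the $\sigma$-field $\mathcal F$ is generated by $\mathbf g$, $X'$ and the revealed vectors. Hence $\bar\Theta$ is a function of $X'$ and the revealed vectors alone. Also $\bar\Theta(tw)^\sharp=w^\sharp$, because $(tw)^\sharp$ is $\mathcal F$-measurable. Therefore
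$$\bar\Theta Sw^\sharp=\frac{\|\mathbf g\|^2}{n\sigma^2}\,w^\sharp+\frac1n\bar\Theta X'\mathbf g .$$
For any polynomial $q$, averaging over $\mathbf g$ gives
$$\mathbb E\big\|n^{-1}\{\bar\Theta-q(S')\}X'\mathbf g\big\|^2=\sigma^2n^{-1}\mathbb E\|\{\bar\Theta-q(S')\}S'^{1/2}\|_F^2 .$$
Since $S-S'$ has rank at most two, replacing $S'$ by $S$ on the right changes it by $o(1)$. By Lemma A.4, we can choose $q$ so that its upper limit is at most $k^{-2}$.

Next, $n^{-1}q(S')X'\mathbf g=q(\Pi S\Pi^\top)\Pi Sw^\sharp$. By (A.3), each of $S$, $\Pi$ and $\Pi^\top$ maps an elementary vector to an elementary vector, up to an error that vanishes in every $L^q$. Also $\|\mathbf g\|^2/(n\sigma^2)\to1$. We conclude that there is an elementary $h_k$ with
$$\limsup_n\mathbb E\|\bar\xi-h_k^\sharp\|^2\le k^{-2}.$$

The $h_k$ are bounded in $\mathcal H$, because $\xi_w$ is bounded in $L^2$. Conditional Jensen and Lemma A.3(i) give $N(\bar\xi)=0$, so $N(h_k)\le1/k$. If $h$ is a polynomial in $(x,t)$ of degree at most $k$, then $h^\sharp$ is $\mathcal F$-measurable. Lemma A.3(ii) therefore gives
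$$\Big|\langle h,h_k\rangle_{\mathcal H}+\gamma\iint h^\top d\omega\,w\,dF\Big|\le\|h\|_{\mathcal H}/k .$$

Let $-\gamma\eta$ be a weak limit point of $(h_k)$. A continuous seminorm is weakly lower semicontinuous, so $\eta\in\mathcal N$. The vector measures $\omega(dt)\eta(x,t)\mu_t(dx)$ and $\omega(dt)w(t)F(dx)$ are compactly supported and have the same moments. They are therefore equal. Since $F=\mathbf 1_\Omega\Phi(\cdot,t)^{-1}\mu_t$ for each $t\in J$, we obtain $\eta=\eta_w$. $\square$

*Proof of Theorem 4.1.* The constant function $(0,e_i)$ satisfies $(0,e_i)^\sharp=u_i$. Define the residual of the best filter,
$$R_i(x,t)=\mathbf 1_\Omega(x)\,\big(-f_i(x),\,e_i\big).$$
By Lemmas 2.2(i) and 3.1,
$$\|(0,e_i)-R_i\|_{\mathcal H}^2=\mu_{\lambda_i}(\Omega^c)+\|f_i\|_M^2=B_i^* .\tag{A.6}$$

We claim that $R_i\in\mathcal N$. Let $\chi\perp\mathcal N$. For $F$-almost every $x$, $\chi(x,\cdot)\in\mathcal E$, because $\Phi(x,\cdot)$ is bounded below on $J$. For $w$ as in Lemma A.5 and every $k\ge0$,
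$$0=\langle\chi,x^k\eta_w\rangle_{\mathcal H}=\int x^k\langle\chi(x,\cdot),w\rangle_{\mathcal E}\,dF(x).$$
Since $F$ has compact support, $\langle\chi(x,\cdot),w\rangle_{\mathcal E}=0$ for $F$-almost every $x$.

Let $w$ run through a countable dense subset of $\mathcal E_C^\perp$, obtained by projecting polynomials. Then $\chi(x,\cdot)=(y(x),0)$ in $\mathcal E$, for some $y(x)\in\mathbb R^r$ and $F$-almost every $x$. By (A.2),
$$\langle\chi,R_i\rangle_{\mathcal H}=\int_\Omega y(x)^\top\{\Phi(x,\lambda_i)b_i-W(x)f_i(x)\}\,dF(x)=0 .$$
Thus $R_i\in\mathcal N^{\perp\perp}=\mathcal N$.

Given $\epsilon>0$, choose an elementary $h$ with $\|h-R_i\|_{\mathcal H}\le\epsilon$. Then $N(h)\le\epsilon$. If $\hat{\mathcal V}$ has dimension $l$, applying this to an orthonormal basis of $\hat{\mathcal V}$ gives $\limsup\mathbb E\|P_{\hat{\mathcal V}}h^\sharp\|^2\le l\epsilon^2$. By (A.3) and (A.6),
$$\|P_{\hat{\mathcal V}}u_i\|\le\|P_{\hat{\mathcal V}}h^\sharp\|+\|u_i-h^\sharp\|\le\|P_{\hat{\mathcal V}}h^\sharp\|+\sqrt{B_i^*}+\epsilon+o_P(1).$$
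Letting $\epsilon\downarrow0$ proves (i).

For an equivariant estimator, the law of the alignment under $\mathbb P_O$ does not depend on $O$. Hence (i) implies (ii).

For (iii), bound the infimum over $O$ by the Haar average. Applying (i) and bounded convergence to a sequence of nearly optimal estimators gives the upper bounds. The lower bounds follow from Theorem 3.3, Corollary 3.4 and the equivariance of (3.2). $\square$

### A.4. Proofs for Section 5

*Proof of Proposition 5.1.* (i) The space $\mathcal S$ is the orthogonal sum of $\operatorname{span}\{\hat u_1,\dots,\hat u_m\}$ and the column space of $C_0$. Moreover, $C_0^\top C_0\to I_r-\sum_j\rho_j^2b_jb_j^\top\succ0$ in probability. Lemmas 2.1 and 3.1 give
$$B_i^{\rm JS}=\rho_i^2+\max_{y\in\mathbb R^r}\{2\langle y,f_i\rangle_M-\|y\|_M^2\}=B_i^*-\min_{y\in\mathbb R^r}\|f_i-y\|_M^2 .$$

(ii) If $a_{ii}=0$, both limits equal $\rho_i^2$. If $a_{ii}=1$, both equal one. Conversely, suppose the limits are equal. By (i) and (A.2), $My=b_i\Phi(\cdot,\lambda_i)F$ for some $y\in\mathbb R^r$.

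Take Stieltjes transforms at $z=\psi(\zeta)$ for large $\zeta$, where $g_t(z)=\zeta/\{\psi(\zeta)(t-\zeta)\}$. With $v_j=b_j(b_j^\top y-\delta_{ij})$, we obtain
$$\int\frac{\nu_0(dt)\,y}{t-\zeta}+\sum_{j\le m}v_j\Big[\frac1{\lambda_j-\zeta}-\frac{\rho_j^2\,\psi(\zeta)}{\zeta\{\psi(\lambda_j)-\psi(\zeta)\}}\Big]=0 .$$
The left side is meromorphic on $\mathbb C\setminus(-\infty,t_+]$, so it vanishes identically.

The function $\psi$ is strictly convex on $(t_+,\infty)$. The edge condition therefore gives, for each $j$, a point $\zeta_j\in(t_+,\lambda_+)$ with $\psi(\zeta_j)=\psi(\lambda_j)$. Only the $j$th bracket has a pole at $\zeta_j$. Hence $v_j=0$ for every $j$, and then $\nu_0y=0$. It follows that
$$y=\nu(\mathbb R)y=\sum_jb_jb_j^\top y=b_i .$$
Now $v_i=0$ reads $(a_{ii}-1)b_i=0$, so $a_{ii}\in\{0,1\}$.

(iii) The set of subsequential limits $(b_1,\dots,b_m,\nu)$ is compact, and $B_i^{\rm JS}$ is constant on it. The quantity $B_i^*$ is the supremum, over polynomial filters $f$, of $\rho_i^2+2\langle f,f_i\rangle_M-\|f\|_M^2$. By (A.2) and the definition of $M$, each of these is continuous in $(b_1,\dots,b_m,\nu)$. So $B_i^*$ is lower semicontinuous and attains its minimum on this set.

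Let $\delta$ be that minimum minus $B_i^{\rm JS}$. By (i), $\delta\ge0$. By (ii), $\delta>0$ under the stated conditions. Applying Theorem 3.3 along subsequences proves the claim. $\square$
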